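\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pour}{\textsc{Pour}}
\newcommand{\eps}{\varepsilon}

\title{Online Multi-Level Aggregation with Holding and Backlog Costs\\ Is No Harder than with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar and Lewkowicz gave a constant competitive algorithm for the Joint Replenishment Problem in which each request has its own holding cost for being served early and its own backlog cost for being served late. They asked for an extension to multi-level aggregation, where the fixed costs form a tree of any depth. We answer this question by a black-box reduction to hard deadlines. On every tree and for every $\eps>0$, an $\alpha$-competitive algorithm for deadlines yields a $(1+\eps)(6\alpha+1)$-competitive algorithm for arbitrary holding and backlog costs. Thus the deadline version, the delay version and the version with holding and backlog costs have the same optimal competitive ratio up to an absolute constant factor, both for deterministic and for randomized algorithms. In particular, we obtain a deterministic $(6D+2)$-competitive algorithm for trees of depth $D$. We prove the same equivalence for online service with delay on every tree metric.
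\end{abstract}

\section{Introduction}

Combining several demands into one order saves fixed costs, at the price of meeting some demands earlier or later than desired. The Joint Replenishment Problem (JRP) models this trade-off with two levels of fixed costs, one for the order and one for each item in it. The Multi-Level Aggregation Problem (MLAP) of Bienkowski et al.~\cite{BBB20} allows any number of levels. Requests arrive over time at the nodes of a weighted rooted tree, and a service buys a subtree that contains the root. JRP is the case of depth two.

The online problem has been studied in three models. With \emph{deadlines}, a request must be served between its arrival and its deadline, and the only cost is that of the services. With \emph{delay}, a request pays a backlog cost that grows while it waits. With \emph{holding and backlog costs}, introduced by Moseley, Niaparast and Ravi~\cite{MNR25}, a request has a target time, and pays both for being served before it and for being served after it.

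Each model contains the previous one, and so far each has needed its own algorithms. For trees of depth $D$, an $O(D)$-competitive algorithm for deadlines has been known since 2017~\cite{BFNT17}. The same bound for delay was reached only in 2026~\cite{ACKPZ26}. For arbitrary holding and backlog costs, Azar and Lewkowicz~\cite{AL25} and Shmoys, Suriyanarayana and Umboh~\cite{SSU26} gave constant competitive algorithms for depth two. Azar and Lewkowicz posed the multi-level case as their main open problem.

We resolve this problem by showing that the three models are equivalent. Any algorithm for deadlines can be used, without looking inside it, to handle arbitrary holding and backlog costs on the same tree, and only a constant factor is lost. To our knowledge no such reduction was known even for delay.

\subsection{Our Results}

Our main result is the following.

\begin{theorem}\label{thm:main}
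Fix a weighted rooted tree and $\eps>0$. Given an $\alpha$-competitive algorithm for MLAP with deadlines on this tree, there is a $(1+\eps)(6\alpha+1)$-competitive algorithm for MLAP with arbitrary request-dependent holding and backlog costs on the same tree. If there are no holding costs, the ratio is $(1+\eps)(4\alpha+1)$.
\end{theorem}

The reduction is deterministic and runs in polynomial time. The given algorithm may be randomized, with the guarantees holding against an oblivious adversary. The opposite inequalities between the models are trivial, so we get an equivalence.

\begin{corollary}\label{cor:equiv}
For a fixed tree, let $\rho_{\mathrm{deadline}}$, $\rho_{\mathrm{delay}}$ and $\rho_{\mathrm{hold}}$ be the optimal deterministic competitive ratios in the three models. Then
\[
\rho_{\mathrm{deadline}}\;\le\;\rho_{\mathrm{delay}}\;\le\;\rho_{\mathrm{hold}}\;\le\;6\rho_{\mathrm{deadline}}+1 .
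\]
The same holds for the optimal randomized ratios.
\end{corollary}

Every upper bound for deadlines therefore transfers. Ahmadian et al.~\cite[Theorem 1]{ACKPZ26} give a deterministic $D$-competitive algorithm for deadlines on trees of depth $D$. Turoczy and Lin~\cite{TL26} give a deterministic $e(4H+2)$-competitive algorithm for deadlines, where $H$ is the caterpillar dimension of the tree. For a tree with $n$ nodes, $H\le D$ and $H=O(\log n)$. Applying Theorem~\ref{thm:main} to these two algorithms, with $\eps=1/(6D+1)$ for the first, gives the following.

\begin{corollary}\label{cor:bounds}
MLAP with arbitrary holding and backlog costs has a deterministic polynomial-time $(6D+2)$-competitive algorithm. It also has a deterministic polynomial-time $O(H)$-competitive algorithm, and hence an $O(\log n)$-competitive one.
\end{corollary}

We then extend the reduction, with a larger constant, to Online Service with Delay (OSD), in which a server moves between the requests and there is no fixed root.

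\begin{theorem}\label{thm:osd}
Fix a tree with edge lengths and $\eps>0$. Given an $\alpha$-competitive algorithm for online service with deadlines on this tree, there is a $(1+\eps)(128\alpha+13)$-competitive algorithm for online service with arbitrary request-dependent holding and backlog costs on the same tree.
\end{theorem}

Touitou~\cite{Tou23} gives a deterministic $O(\log n)$-competitive algorithm for online service with deadlines on any $n$-point metric. By Theorem~\ref{thm:osd}, this ratio extends to holding and backlog costs on trees.

We do not settle whether MLAP has a competitive ratio independent of the tree. Corollary~\ref{cor:equiv} shows that the answer is the same in all three models. The reduction also does not improve the constants of the specialized algorithms for JRP or for delay.

A natural first attempt at a reduction is to give each request the deadline at which its backlog would pay for a service. Later arrivals share this payment, so the right deadline keeps moving earlier. We can issue the request again with the earlier deadline, but then its window also starts later. These shortened windows can make the deadline instance much more expensive than the original one.

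Our algorithm cuts each cost function into nested time windows. Each window has a \emph{mass}, which is paid if the window is missed. Each node has a \emph{bucket} whose capacity is half of its cost. Mass enters at the root and moves toward the node of its request. A bucket keeps the mass whose windows end first and passes the rest down. Filling the buckets from the top has two consequences. First, when mass falls out at the bottom, every bucket on its path is due to be emptied by the end of its window. This lets us issue a deadline request that is cheap to satisfy offline. Second, mass that stays in a bucket can be charged to the optimum, no matter how long it waited higher in the tree. The buckets evolve independently of the services, which is why the deadline algorithm can be a black box.

\subsection{Previous Work}

We begin with small depth. For a single node with delay, the optimal deterministic ratio is $2$~\cite{DGS01}. For JRP with delay there is a $3$-competitive algorithm~\cite{BKLMS13} and a deterministic lower bound of $2.754$, and for JRP with deadlines the optimal deterministic ratio is $2$~\cite{BBC14}. Moseley, Niaparast and Ravi~\cite{MNR25} gave a $30$-competitive algorithm for JRP when all requests share the same holding and backlog functions. For request-dependent functions, the ratio is $16$ in~\cite{AL25} and $5$ in~\cite{SSU26}.

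For general trees, Bienkowski et al.~\cite{BBB20} gave an $O(D^42^D)$-competitive algorithm for delay. Azar and Touitou improved this to $O(D^2)$~\cite{AT19} and also obtained $O(\log n)$~\cite{AT20}. Ahmadian et al.~\cite{ACKPZ26} recently obtained $2D$. For deadlines, Buchbinder et al.~\cite{BFNT17} gave the first $O(D)$ bound, which was sharpened in~\cite{McM21,TL26,ACKPZ26}. The known lower bounds are constants; the largest is $4$, and it holds on a path~\cite{BBB21}. The only earlier result we know that allows holding costs beyond depth two is by Azar and Iluz~\cite{AI26}. They allow cost functions that rise and fall many times. Their algorithm is randomized and $O(D\log N\log(NDW))$-competitive, where $N$ is the number of requests and $W$ is a normalized window length.

OSD was introduced by Azar et al.~\cite{AGGP17}, who gave an $O(\log^4 n)$-competitive algorithm. This was improved to $O(\log^2 n)$ in~\cite{AT19} and to $O(\log n)$ in~\cite{Tou23}.

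We use several ideas from this literature. Gupta, Kumar and Panigrahi~\cite{GKP22} write a delay function as a sum of time windows with penalties. Ordering early requests by the time at which their backlog would match their holding cost is the virtual deadline rule of~\cite{AL25,SSU26}, and our buckets use the same order. Letting the costs of requests pay for their ancestors is the basis of the primal-dual algorithms in~\cite{LRS06,BKLMS13} and of the dual packing in~\cite{ACKPZ26}. The offline construction in Section~\ref{sec:deadline} follows the $2$-approximations for deadlines in~\cite{BMV09,BBB21}. Section~\ref{sec:osd} uses the distance to the optimal server as a potential, as in~\cite{AT19}. The new ingredient is the top-down bucket process and its analysis.

\section{Preliminaries}\label{sec:prelim}

In MLAP we are given a tree with root $r$ in which each node $v$ has a cost $c(v)>0$. We denote by $P(v)$ the set of nodes on the path from $r$ to $v$, including both ends. The depth is $D=\max_v|P(v)|$. A \emph{service} is a subtree $S$ that contains $r$, bought at some time for $c(S)=\sum_{v\in S}c(v)$.

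In OSD we are given a tree in which each edge $g$ has a length $c(g)>0$, and an initial node for the server. A service is an instantaneous walk of the server, possibly of length zero. It contains the nodes that the walk visits, and its cost is the length of the walk. In both problems, $n$ is the number of nodes, $C>0$ is the total cost of the tree, and $c_{\min}$ is the smallest cost in it.

The input $\sigma$ is a finite sequence of requests $p=(v_p,a_p,d_p,c_p)$, where:
\begin{itemize}
\item $v_p$ is the node of the request.
\item $a_p$ is its arrival time, at which all of $p$ is revealed.
\item $d_p\ge a_p$ is its target time.
\item $c_p:[a_p,\infty)\to[0,\infty]$ is its cost function. It is non-increasing on $[a_p,d_p]$ (holding) and non-decreasing on $[d_p,\infty)$ (backlog), and $c_p(d_p)$ is finite.
\end{itemize}
Each request $p$ must be \emph{satisfied} by a service that contains $v_p$ at some time $t\ge a_p$, and it then pays $c_p(t)$. At each service, the online algorithm decides which of the pending requests in it to satisfy. The goal is to minimize the cost of the services plus the payments of the requests. We write $\OPT(\sigma)$ for the optimal offline cost. An algorithm $\ALG$ is $\alpha$-competitive if $\ALG(\sigma)\le\alpha\cdot\OPT(\sigma)$ for every $\sigma$, in expectation if it is randomized.

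We assume that $c_p(d_p)=0$, since subtracting $c_p(d_p)$ from $c_p$ lowers the cost of every solution by the same amount. We also assume that every set $\{t:c_p(t)\le\lambda\}$ with $0\le\lambda<\infty$ is a closed and bounded interval, whose endpoints we can query. This holds if $c_p$ is continuous and tends to infinity. Some boundedness is necessary: an online algorithm must eventually serve a request that is free at all times, while the optimum can collect any number of these in one service.

The delay model is the case $d_p=a_p$. A \emph{deadline request} $(v,[a,d])$ is a request at $v$ that arrives at time $a$, costs $0$ on $[a,d]$ and costs $\infty$ afterwards.

Our algorithms are stated for the following requests.

\begin{definition}
A \emph{step request} $p$ is given by closed bounded intervals $I_0\subseteq I_1\subseteq\dots\subseteq I_k\subseteq[a_p,\infty)$, called its \emph{windows}, and by a positive \emph{mass} for each of $I_0,\dots,I_{k-1}$. It must be satisfied in the \emph{outer window} $I_k$. If it is satisfied at time $t\in I_k$, it pays the total mass of the windows that do not contain $t$. We also give the outer window a mass, equal to $C$. This mass is never paid by a feasible solution.
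\end{definition}

\begin{lemma}\label{lem:round}
In either problem, a $\gamma$-competitive algorithm for step requests yields a $(1+\eps)\gamma$-competitive algorithm for arbitrary requests. A request with no holding cost is replaced by a step request whose windows all start at its arrival time.
\end{lemma}

\begin{proof}
Let $\eta=\eps/2$, and let $p$ be the $i$-th request. Set $\lambda_0=0$, $\lambda_1=\eta c_{\min}/(2i^2)$ and $\lambda_{j+1}=(1+\eta)\lambda_j$ for $j\ge1$. Let $k$ be the first index with $\lambda_k\ge2C$. Replace $p$ by the step request with windows $I_j=\{t:c_p(t)\le\lambda_j\}$ for $0\le j\le k$, where $I_j$ has mass $\lambda_{j+1}-\lambda_j$ for $j<k$. Its cost $\hat c_p(t)$ at a time $t\in I_k$ is the smallest $\lambda_j$ that is at least $c_p(t)$. Hence $c_p(t)\le\hat c_p(t)\le(1+\eta)c_p(t)+\lambda_1$ on $I_k$. We run the given algorithm on the resulting sequence $\hat\sigma$, and we pay at most $\gamma\cdot\OPT(\hat\sigma)$.

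If a solution for $\sigma$ pays more than $2C$ for a request $p$, it can be improved by serving $p$ separately at time $d_p$, with an extra service or a round trip of the server. So we may assume that it satisfies each request in its outer window. Since $\sum_i1/(2i^2)<1$, we get $\OPT(\hat\sigma)\le(1+\eta)\OPT(\sigma)+\eta c_{\min}$. If $\OPT(\sigma)\ge c_{\min}$, this is at most $(1+\eps)\OPT(\sigma)$. Otherwise either there are no requests, or the problem is OSD and all requests are at the initial node. In both cases $\OPT(\hat\sigma)=0$.
\end{proof}

The number of windows of the $i$-th request is polynomial in $1/\eps$, $\log i$ and $\log(C/c_{\min})$. From now on, all requests of $\sigma$ are step requests.

\section{Holding and Backlog Costs -- Multi-Level Aggregation}\label{sec:mlap}

\subsection{Algorithm}

Let $\A$ be an $\alpha$-competitive algorithm for deadlines. We generate a sequence $\sigma'$ of deadline requests online, run $\A$ on it, and copy the services of $\A$. We act only at \emph{event times}, which are the arrival times of the requests of $\sigma$ and the endpoints of their windows. Every event time is known by the time it occurs.

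The mass of a window is handled in \emph{pieces}, which can be split into smaller pieces. A piece $x$ has a mass, the node $v(x)$ of its request, and the start $s(x)$ and end $e(x)$ of its window. Once its request has arrived, a piece is either in a bucket, \emph{free}, or \emph{spent}. A spent piece is never used again.

Each node $u$ has a \emph{bucket} $B(u)$ of capacity $c(u)/2$, which is initially empty. The bucket is \emph{full} if its mass is exactly $c(u)/2$. The \emph{fill time} $f(u)$ is the latest end of a piece in $B(u)$ if $B(u)$ is full, and is $\infty$ otherwise. We let
\[
F(u)=\max_{u'\in P(u)}f(u').
\]
Each node also has a timer $\tau(u)$, which is initially $\infty$.

Pieces enter the buckets through the procedure $\Pour(X)$. It hands the set of pieces $X$ to the root and processes the nodes from the top down. A node $u$ looks at the pieces it received together with the pieces in $B(u)$. It keeps in $B(u)$ the $c(u)/2$ units of mass with the earliest ends, splitting a piece if needed, or keeps everything if there is less. Every other piece $x$ \emph{leaves} $u$. It becomes free if $v(x)=u$, and otherwise it is handed to the child of $u$ on the path to $v(x)$.

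\begin{algorithm}[H]
\caption{Multi-level aggregation from a deadline algorithm $\A$}\label{alg:mlap}
At each event time $t$, do the following.
\begin{description}
\item[Arrival Phase.] Call $\Pour$ on all the windows of the requests that arrive at time $t$.
\item[Deadline Phase.] For each node $u$ with $F(u)<\infty$, let $\delta=\max\{t,F(u)\}$. Give $\A$ the deadline request $(u,[t,\delta])$, and set $\tau(u)\leftarrow\min\{\tau(u),\delta\}$.
\item[Service Phase.] Let $S_t$ be the union of the services of $\A$ after the previous event time, up to and including time $t$. Buy $S_t$.
\item[Reset Phase.] For each node $u$ with $\tau(u)=t$, declare the pieces in $B(u)$ spent, empty $B(u)$, and set $\tau(u)\leftarrow\infty$. We call $t$ a \emph{checkpoint} of $u$.
\item[Refill Phase.] Call $\Pour$ on all the free pieces that start after $t$.
\item[Assignment Phase.] Use $S_t$ to satisfy each pending request $p$ with $v_p\in S_t$, unless some piece of $p$ that starts after $t$ is free.
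\end{description}
\end{algorithm}

In this section $\ALG$ denotes Algorithm~\ref{alg:mlap}. The pieces of a request stay in the process even after the request is satisfied. If $\sigma$ has $N$ windows in total, there are at most $3N$ event times, and each call of $\Pour$ splits at most one piece per node. Thus there are $O(nN)$ pieces and $O(nN)$ deadline requests, and the reduction runs in polynomial time.

\subsection{Analysis}

We prove the following theorem. Together with Lemma~\ref{lem:round}, it implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:step}
Algorithm~\ref{alg:mlap} is $(6\alpha+1)$-competitive for step requests. It is $(4\alpha+1)$-competitive if every window starts at the arrival time of its request.
\end{theorem}

The buckets and timers do not depend on the services. Also, every deadline given to $\A$ is an event time, so postponing the services of $\A$ to the next event time violates no deadline. This gives the following observation.

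\begin{observation}\label{obs:copy}
The sequence $\sigma'$ is determined by $\sigma$. For each $(v,J)\in\sigma'$ there is an event time $t\in J$ with $v\in S_t$. Moreover, $\sum_tc(S_t)\le\A(\sigma')$.
\end{observation}

In the analysis we regard the pieces as split in advance into their final parts, so that each piece has a single history.

\begin{definition}\label{def:load}
Let $t_1<\dots<t_q$ be the checkpoints of a node $u$, and set $t_{-1}=t_0=-\infty$ and $t_{q+1}=\infty$. For $j\le q$, the \emph{load} $L_j(u)$ is the set of pieces spent from $B(u)$ at time $t_j$. The load $L_{q+1}(u)$ is the content of $B(u)$ at the end of the run. We denote by $Y$ the total mass of all the loads of all the nodes.
\end{definition}

Each piece belongs to at most one load. If $p$ is satisfied at time $t$, its \emph{holding cost} is the mass of its windows that start after $t$, and its \emph{backlog cost} is the mass of its windows that end before $t$. The theorem follows from four lemmas.

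\begin{lemma}\label{lem:Y}
$Y\le\OPT(\sigma)$.
\end{lemma}

\begin{lemma}\label{lem:hard}
$\OPT(\sigma')\le4Y$.
\end{lemma}

\begin{lemma}\label{lem:backlog}
$\ALG$ satisfies every request in its outer window, and its total backlog cost is at most $Y$.
\end{lemma}

\begin{lemma}\label{lem:holding}
The total holding cost of the requests that $\ALG$ satisfies at time $t$ is at most $c(S_t)/2$.
\end{lemma}

We first derive the theorem and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
By Observation~\ref{obs:copy} and Lemmas~\ref{lem:backlog} and~\ref{lem:holding}, $\ALG$ is feasible and
\[
\ALG(\sigma)\le\tfrac32\,\A(\sigma')+Y .
\]
By Lemmas~\ref{lem:hard} and~\ref{lem:Y}, $\A(\sigma')\le\alpha\cdot\OPT(\sigma')\le4\alpha Y\le4\alpha\cdot\OPT(\sigma)$. If $\A$ is randomized, this holds in expectation, because $\sigma'$ does not depend on the random choices of $\A$. Hence $\ALG(\sigma)\le(6\alpha+1)\OPT(\sigma)$. If all windows start at arrival times, there is no holding cost, and the factor $\frac32$ becomes $1$.
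\end{proof}

\subsection{Analyzing the buckets}

In this subsection we establish the basic properties of the buckets and prove Lemma~\ref{lem:Y}.

\begin{lemma}\label{lem:pour}
Consider a call $\Pour(X)$ in which every piece of $X$ ends at time $\theta$ or later.
\begin{enumerate}
\item The call does not increase any fill time.
\item If a piece $x$ leaves a node $u$ during the call, then $e(x)\ge\theta$, and $F(u)\le e(x)$ after the call.
\end{enumerate}
\end{lemma}

\begin{proof}
A full bucket can keep its old content, so keeping the earliest ends does not increase its fill time. This proves part~1.

We prove part~2 by induction from the root down. Since $x$ leaves $u$, the bucket $B(u)$ is full after the call, and $f(u)\le e(x)$. We claim that $u$ received some piece $y$ with $e(y)\le e(x)$. If $u$ received $x$, take $y=x$. Otherwise $x$ was in $B(u)$ before the call. The bucket lost some of its old mass and is nevertheless full, so it kept a received piece $y$, and $e(y)\le f(u)\le e(x)$.

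If $u$ is the root, then $y\in X$, so $\theta\le e(y)\le e(x)$ and $F(u)=f(u)\le e(x)$. Otherwise $y$ left the parent $u'$ of $u$. By induction, $\theta\le e(y)$ and $F(u')\le e(y)$. Hence $\theta\le e(x)$ and $F(u)=\max\{F(u'),f(u)\}\le e(x)$.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that a call of $\Pour$ makes a piece $x$ free. Then the call is followed by a Deadline Phase. If the first such phase is at time $t$, then $\A$ receives in it a request $(v(x),[t,\delta])$ with $\delta\le e(x)$.
\end{lemma}

\begin{proof}
If the call is in the Arrival Phase of a time $t$, then all poured pieces end at $t$ or later, and $t\le e(x)$ by Lemma~\ref{lem:pour}. If it is in the Refill Phase of a time $t'$, then all poured pieces end after $t'$, and $e(x)>t'$ by the same lemma. As $e(x)$ is an event time, the next event time $t$ exists, and again $t\le e(x)$.

The piece $x$ left the node $v(x)$, so $F(v(x))\le e(x)$ after the call. No Reset Phase occurs between the call and the Deadline Phase of time $t$, so no fill time increases. In that phase, therefore, $\delta=\max\{t,F(v(x))\}\le e(x)$.
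\end{proof}

\begin{lemma}\label{lem:check}
\begin{enumerate}
\item If $(v,J)\in\sigma'$, then $J$ contains a checkpoint of every node $u\in P(v)$.
\item When a node $u$ has a checkpoint at time $t$, its bucket is full and all the pieces in it end by time $t$. In particular, no piece is spent before its start.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=[t,\delta]$. In the Deadline Phase of time $t$ we have $F(u)\le F(v)$, so afterwards $\tau(u)\le\delta$. A finite timer is always an event time that has not passed, and it can only decrease until it is reached. This proves part~1.

For part~2, the timer got the value $t$ in some Deadline Phase after the previous checkpoint of $u$, if there is one. At that moment $f(u)\le F(u)\le t$. By Lemma~\ref{lem:pour}, $f(u)$ does not increase until the bucket is emptied.
\end{proof}

The next lemma is the heart of the analysis. A piece may wait for a long time in the buckets above $u$ before it reaches $B(u)$. However, as long as it waits there, every new value proposed for the timer of $u$ is at least the end of the piece.

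\begin{lemma}\label{lem:contain}
In the notation of Definition~\ref{def:load}, every piece $x\in L_j(u)$ satisfies $t_{j-2}<s(x)\le e(x)\le t_j$.
\end{lemma}

\begin{proof}
The bound $e(x)\le t_j$ follows from Lemma~\ref{lem:check}. The bound on $s(x)$ is trivial for $j\le2$. Let $j\ge3$, and suppose that $s(x)\le t_{j-2}$.

A piece is handed to the root only in the Arrival Phase of a time that is at most its start, or in the Refill Phase of a time that is less than its start. So the last time that $x$ is handed to the root is no later than the Arrival Phase of time $t_{j-2}$. From then on $x$ only moves down. It enters $B(u)$ after the Reset Phase of time $t_{j-1}$, so until then it is held by buckets of proper ancestors of $u$. If $u$ is the root, this is already a contradiction.

A bucket that holds $x$ has fill time at least $e(x)$, whether or not it is full. Hence $F(u)\ge e(x)$ in every Deadline Phase at a time in $(t_{j-2},t_{j-1}]$. The timer of $u$ was set to $\infty$ at time $t_{j-2}$, so it got the value $t_{j-1}$ in one of these phases. It follows that $t_{j-1}\ge e(x)$.

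On the other hand, $x$ leaves the parent of $u$ in a call of $\Pour$ that comes after the Reset Phase of time $t_{j-1}$. All the pieces poured in such a call end after $t_{j-1}$. By Lemma~\ref{lem:pour}, $e(x)>t_{j-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
Fix any feasible solution for $\sigma$, and consider a load $L_j(u)$. Its mass is at most $c(u)/2$.

Suppose that the solution buys $u$ at some time in $(t_{j-2},t_j]$. We charge the load to that purchase of $u$. Every time lies in at most two of the intervals $(t_{j-2},t_j]$, so each purchase of $u$ is charged at most $c(u)$.

Otherwise, consider a piece $x\in L_j(u)$. Its node is in the subtree of $u$, so by Lemma~\ref{lem:contain} no service of the solution contains $v(x)$ during the window of $x$. The solution therefore pays the mass of this window, and we charge $x$ to its own share of that payment. Each piece is in at most one load, so no payment is charged twice.
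\end{proof}

\subsection{Analyzing the deadline instance}\label{sec:deadline}

In this subsection we prove Lemma~\ref{lem:hard}. For finite sets of times $K$ and $Z$, let $N(K,Z)$ be the set that contains, for each $t\in K$, the last element of $Z$ that is at most $t$ and the first element of $Z$ that is at least $t$, whenever they exist.

\begin{observation}\label{obs:neighbor}
We have $N(K,Z)\subseteq Z$ and $|N(K,Z)|\le2|K|$. Every interval that meets both $K$ and $Z$ also meets $N(K,Z)$.
\end{observation}

Indeed, if the interval contains $t\in K$ and $z\in Z$, then the element chosen for $t$ on the side of $z$ lies between $t$ and $z$.

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $K_u$ be the set of checkpoints of $u$. Define $Z_r=K_r$, and $Z_u=N(K_u,Z_{u'})$ for a node $u$ with parent $u'$. Buy each node $u$ at the times in $Z_u$. Since $Z_u\subseteq Z_{u'}$, the nodes bought at any one time form a subtree that contains the root.

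Let $(v,J)\in\sigma'$. By Lemma~\ref{lem:check}, $J$ meets $K_u$ for every $u\in P(v)$. By Observation~\ref{obs:neighbor} and induction along $P(v)$, it meets $Z_v$. So the solution is feasible for $\sigma'$. Its cost is at most $2\sum_uc(u)|K_u|$. Each checkpoint of $u$ has a load of mass exactly $c(u)/2$, so this is at most $4Y$.
\end{proof}

\subsection{Analyzing the backlog and holding costs}

In this subsection we prove Lemmas~\ref{lem:backlog} and~\ref{lem:holding}. We say that a window $I$ of a request $p$ is \emph{hit} if $v_p\in S_t$ for some event time $t\in I$.

\begin{lemma}\label{lem:hit}
If some piece of a window belongs to no load, then the window is hit.
\end{lemma}

\begin{proof}
Such a piece $x$ is free at the end of the run. Consider the last call of $\Pour$ that made it free. By Lemma~\ref{lem:free}, $\A$ receives a request $(v(x),[t,\delta])$ with $\delta\le e(x)$ in the next Deadline Phase. The piece is not poured again in the Refill Phase of time $t$, so $s(x)\le t$. Thus $[t,\delta]$ is contained in the window, and the window is hit by Observation~\ref{obs:copy}.
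\end{proof}

\begin{lemma}\label{lem:wait}
If a window $I$ of a request $p$ is hit, then $p$ is satisfied no later than the end of $I$.
\end{lemma}

\begin{proof}
Let $z$ be the last event time in $I$ with $v_p\in S_z$, and suppose that $p$ is still pending after time $z$. Then in the Assignment Phase of time $z$, some piece $x$ of $p$ with $s(x)>z$ is free. The windows of $p$ are nested, and $z$ belongs to $I$ but not to the window of $x$. Hence the window of $x$ is contained in $I$.

The Refill Phase of time $z$ pours all free pieces that start after $z$, so $x$ was made free by that call. By Lemma~\ref{lem:free} and Observation~\ref{obs:copy}, $v_p\in S_{z'}$ for some $z'\in(z,e(x)]$. This time belongs to $I$, contradicting the choice of $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backlog}]
Let $I$ be the outer window of a request $p$, and let $s$ be its start. Its mass is $C$, while the buckets of $P(v_p)$ hold at most $C/2$. No piece of $I$ is spent before the Reset Phase of time $s$. So in each Assignment Phase at a time in $[a_p,s)$, and also in the Deadline Phase of time $s$, some piece of $I$ is free.

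The first fact shows that $p$ is not satisfied before time $s$. A piece of $I$ that is free in the Deadline Phase of time $s$ is never poured again, so it belongs to no load. By Lemmas~\ref{lem:hit} and~\ref{lem:wait}, $p$ is satisfied by the end of $I$.

Now consider any window that ends before its request is satisfied. By Lemma~\ref{lem:wait} it is not hit. By Lemma~\ref{lem:hit} all of its pieces belong to loads. The total mass of such windows is therefore at most $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holding}]
Let $p$ be satisfied at time $t$, and consider its pieces that start after $t$. They are not free, by the rule of the Assignment Phase, and they are not spent, by Lemma~\ref{lem:check}. So at that moment they are all in buckets of nodes of $P(v_p)\subseteq S_t$. The total capacity of the buckets of $S_t$ is $c(S_t)/2$.
\end{proof}

\section{Holding and Backlog Costs -- Online Service on Trees}\label{sec:osd}

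In OSD there is no fixed root. Moreover, a full bucket is not always evidence of a cost to the optimum, since the optimal server may be standing next to the requests in it. We pour from a moving root, which we call the anchor, and we let each checkpoint pull the anchor toward the requests that caused it.

\subsection{Algorithm}

View each edge $g$ as a segment of length $c(g)$. We maintain a \emph{pointer}, which moves continuously in the tree and starts at the initial node of the server. The \emph{anchor} is the last node that the pointer visited. Neither of them is the actual server.

Each edge $g$ has a bucket $B(g)$ of capacity $c(g)/2$, a fill time $f(g)$ and a timer $\tau(g)$. At any moment we regard the tree as rooted at the anchor. The bucket, fill time and timer of a node are those of the edge to its current parent. The anchor keeps no pieces, has fill time $-\infty$, and has no timer. With these conventions, $\Pour$ and $F$ are defined as before. Note that in each Deadline Phase the anchor gets a deadline request with the interval $[t,t]$.

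The \emph{far side} of an edge $g$ is the component that does not contain the anchor when $g$ is removed from the tree. All the pieces in $B(g)$ belong to requests on the far side of $g$.

\begin{algorithm}[H]
\caption{Online service on a tree from a deadline algorithm $\A$}\label{alg:osd}
Run Algorithm~\ref{alg:mlap} with the following two phases replaced.
\begin{description}
\item[Service Phase.] Repeat the walk that the server of $\A$ made after the previous event time, up to and including time $t$. Let $S_t$ be this walk, including its starting node.
\item[Reset Phase.] For each edge $g$ with $\tau(g)=t$, declare the pieces in $B(g)$ spent, empty $B(g)$, and set $\tau(g)\leftarrow\infty$. We call $t$ a \emph{checkpoint} of $g$.

Then go over these edges in any order. For each such edge $g$, move the pointer toward the far side of $g$, as it was at the start of the phase, until the pointer has traveled distance $c(g)$ or is in that side.

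Whenever the anchor crosses an edge $g'$, empty $B(g')$ and set $\tau(g')\leftarrow\infty$. The pieces of $B(g')$ that start by time $t$ are spent, and the others become free.
\end{description}
\end{algorithm}

The Reset and Refill Phases do not depend on the walk, so the algorithm knows which requests to satisfy before it moves the server. In this section $\ALG$ denotes Algorithm~\ref{alg:osd}.

\subsection{Analysis}

We prove the following theorem. Together with Lemma~\ref{lem:round}, it implies Theorem~\ref{thm:osd}.

\begin{theorem}\label{thm:osdstep}
Algorithm~\ref{alg:osd} is $(128\alpha+13)$-competitive for step requests.
\end{theorem}

Observation~\ref{obs:copy} still holds, with $c(S_t)$ denoting the length of the walk.

\begin{definition}
A \emph{reset time} of an edge $g$ is a time at which $g$ has a checkpoint or is crossed by the anchor. Let $K_g$ be the set of reset times of $g$. The loads $L_j(g)$ and their total mass $Y$ are as in Definition~\ref{def:load}, with reset times in place of checkpoints. Let $M$ be the total distance traveled by the pointer, and let $R=\sum_gc(g)|K_g|$.
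\end{definition}

The anchor travels at most $M$ in total, because the pointer traverses a whole edge before each move of the anchor. We use three lemmas.

\begin{lemma}\label{lem:osdcost}
$\ALG$ is feasible, and $\ALG(\sigma)\le\frac32\A(\sigma')+\frac12M+Y$.
\end{lemma}

\begin{lemma}\label{lem:osdM}
$M\le5\cdot\OPT(\sigma)$, $R\le2M$, and $Y\le R+\frac12\OPT(\sigma)$.
\end{lemma}

\begin{lemma}\label{lem:osdhard}
$\OPT(\sigma')\le M+8R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:osdstep}]
By Lemmas~\ref{lem:osdM} and~\ref{lem:osdhard}, $\OPT(\sigma')\le17M\le85\cdot\OPT(\sigma)$ and $Y\le\frac{21}2\OPT(\sigma)$. Lemma~\ref{lem:osdcost} now gives
\[
\ALG(\sigma)\le\left(\tfrac32\cdot85\alpha+\tfrac52+\tfrac{21}2\right)\OPT(\sigma)\le(128\alpha+13)\OPT(\sigma),
\]
in expectation if $\A$ is randomized.
\end{proof}

\subsection{Analyzing the buckets and the request costs}

In this subsection we adapt the lemmas of Section~\ref{sec:mlap} and prove Lemma~\ref{lem:osdcost}.

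Lemmas~\ref{lem:pour} and~\ref{lem:free} concern periods that contain no Reset Phase. The root is fixed during such a period, so they remain valid. (Every piece that leaves the anchor was received by it, and the fill time of the anchor is $-\infty$.) The proof of Lemma~\ref{lem:check} is also unchanged, except that a timer may now be cleared by a crossing before it is reached. It gives the following.

\begin{observation}\label{obs:osdcheck}
\begin{enumerate}
\item Suppose that $(v,J)$ is given to $\A$ while the anchor is at a node $a$. Then $J$ contains a reset time of every edge on the path from $a$ to $v$.
\item At a checkpoint $t$ of $g$, the bucket $B(g)$ is full and all the pieces in it end by time $t$.
\item No piece is spent before its start.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:osdcontain}
Let $t_1<t_2<\cdots$ be the reset times of $g$, with $t_{-1}=t_0=-\infty$, and suppose that $t_j$ is a checkpoint of $g$. Then every piece $x\in L_j(g)$ satisfies $t_{j-2}<s(x)\le e(x)\le t_j$.
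\end{lemma}

\begin{proof}
The bound on $e(x)$ is part of Observation~\ref{obs:osdcheck}. Suppose that $j\ge3$ and $s(x)\le t_{j-2}$. As in Lemma~\ref{lem:contain}, $x$ is last poured no later than the Arrival Phase of time $t_{j-2}$, and from then on it only moves toward $v(x)$. It enters $B(g)$ after the Reset Phase of time $t_{j-1}$. Until then it is held by buckets of edges $g'\neq g$ such that $g$ lies between $g'$ and $v(x)$.

While $x$ is in $B(g')$, the anchor does not cross $g'$, since that would make $x$ spent or free. So $g'$ lies on the path from the anchor to $g$, and the anchor does not cross $g$ either. Hence $t_{j-1}$ is a checkpoint of $g$. Also, in every Deadline Phase at a time in $(t_{j-2},t_{j-1}]$, the value $F$ of the far endpoint of $g$ is at least $e(x)$. Thus $t_{j-1}\ge e(x)$.

But $x$ moves in a call of $\Pour$ after the Reset Phase of time $t_{j-1}$. By Lemma~\ref{lem:pour}, $e(x)>t_{j-1}$, a contradiction.
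\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osdcost}]
A piece that is freed by a crossing at time $t$ starts after $t$, so it is poured in the Refill Phase of time $t$. Hence every piece that is free in a Deadline Phase, in an Assignment Phase or at the end of the run was last made free by $\Pour$. Apart from this fact, the proofs of Lemmas~\ref{lem:hit}, \ref{lem:wait} and~\ref{lem:backlog} use only Lemma~\ref{lem:free}, Observation~\ref{obs:copy}, the fact that no piece is spent before its start, and the bound $C/2$ on the capacity of a path. They therefore apply here. So $\ALG$ is feasible, and its backlog cost is at most $Y$.

Consider the requests satisfied at time $t$. As in Lemma~\ref{lem:holding}, their pieces that start after $t$ are in buckets on the paths from the anchor to $S_t$, where the anchor is taken after the Reset Phase. The walk $S_t$ visits the anchor of the Deadline Phase, because that node has a request with the interval $[t,t]$. So every edge on these paths belongs to $S_t$ or was crossed by the anchor at time $t$. Summing over $t$, the total holding cost is at most $\frac12(\A(\sigma')+M)$. The server itself travels at most $\A(\sigma')$.
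\end{proof}

\subsection{Analyzing the pointer}

\begin{proof}[Proof of Lemma~\ref{lem:osdM}]
Fix any feasible solution for $\sigma$. Let $O_1$ be the distance its server travels and let $O_2$ be the total payment of its requests. Consider a checkpoint $t_j$ of an edge $g$, in the notation of Lemma~\ref{lem:osdcontain}, and take the far side of $g$ at the start of that Reset Phase. During $(t_{j-2},t_j]$, the offline server behaves in one of three ways.
\begin{itemize}
\item \emph{Type A:} it crosses $g$. Each crossing lies in at most two such intervals of $g$. So the sum of $c(g)$ over the checkpoints of type A is at most $2O_1$.
\item \emph{Type B:} it stays outside the far side of $g$. By Lemma~\ref{lem:osdcontain}, the solution pays for all the pieces of $L_j(g)$, whose mass is $c(g)/2$. The loads are disjoint, so the sum of $c(g)$ over the checkpoints of type B is at most $2O_2$.
\item \emph{Type C:} it stays inside the far side of $g$.
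\end{itemize}
Let $M_{AB}$ be the distance that the pointer travels for checkpoints of types A and B, and let $M_C$ be the distance it travels for those of type C. Then $M_{AB}\le2(O_1+O_2)$.

Consider the distance between the pointer and the offline server. It is initially $0$ and is never negative. A move for a checkpoint of type C goes straight toward the offline server, so it decreases this distance by its full length. All the other moves of the pointer and of the offline server increase the distance by at most $M_{AB}+O_1$ in total. Hence $M_C\le M_{AB}+O_1$, and
\[
M\le2M_{AB}+O_1\le5(O_1+O_2).
\]

Next we bound $R$. The reset times at which the anchor crosses the edge contribute at most $M$. Any other reset time of an edge $g$ is a checkpoint at which the pointer did not reach the far side of $g$. The pointer then traveled the full distance $c(g)$ for this checkpoint, so these reset times also contribute at most $M$. Thus $R\le2M$.

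Finally, an edge $g$ has $|K_g|+1$ loads, each of mass at most $c(g)/2$. If $K_g\neq\emptyset$, their total mass is at most $c(g)|K_g|$. If $K_g=\emptyset$ and the only load of $g$ is not empty, then $g$ separates some request from the initial node, and the offline server crosses $g$. Therefore $Y\le R+O_1/2$.
\end{proof}

\subsection{Analyzing the deadline instance}

\begin{proof}[Proof of Lemma~\ref{lem:osdhard}]
In this proof we root the tree at a fixed node $r$. For $u\neq r$, let $K_u$ be the set of reset times of the edge above $u$. Let $A_u$ be the set of event times at which the anchor is at $u$ during the Deadline Phase. We apply the construction of Section~\ref{sec:deadline} twice. From the bottom up, define
\[
U_u=A_u\;\cup\bigcup_{w\text{ a child of }u}N(K_w,U_w).
\]
From the top down, define $Z_r=U_r$, and $Z_u=U_u\cup N(K_u,Z_{u'})$ for a node $u$ with parent $u'$. \emph{Mark} the edge above $u$ at every time in $N(K_u,U_u)\cup N(K_u,Z_{u'})$. This edge is marked at most $4|K_u|$ times.

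If $z\in Z_u$, then the edges marked at time $z$ connect $u$ to the anchor of the Deadline Phase of time $z$. For $z\in U_u$ this follows by induction from the bottom up, and for the other times of $Z_u$ by induction from the top down.

Our offline server follows the anchor. At each event time, before the anchor moves, the server tours the component of marked edges that contains the anchor, traversing each of its edges twice. It visits every node $u$ at all the times in $Z_u$, and it travels at most $M+8R$.

Let $(v,J)\in\sigma'$ be given to $\A$ while the anchor is at $a$, so that $J$ meets $A_a\subseteq U_a$. By Observation~\ref{obs:osdcheck}, $J$ contains a reset time of every edge on the path from $a$ to $v$. Applying Observation~\ref{obs:neighbor} along the ascending part of this path shows that $J$ meets $U_w\subseteq Z_w$, where $w$ is the lowest common ancestor of $a$ and $v$. Applying it along the descending part shows that $J$ meets $Z_v$. So the server visits $v$ during $J$, and the solution is feasible for $\sigma'$.
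\end{proof}

\section{Conclusion and Open Problems}

We showed that on every tree, arbitrary holding and backlog costs are at most a constant factor harder than deadlines, both in multi-level aggregation and in online service. This answers the question of~\cite{AL25}, and it extends every future bound for deadlines to the two more general models.

The main open problem is whether MLAP has a constant competitive ratio. It now suffices to find an algorithm for deadlines, while a lower bound may use arbitrary holding and backlog costs. It would also be interesting to know whether such a reduction exists beyond trees, for example for Steiner trees in general metrics or for submodular service costs. Finally, we do not know the smallest constant that can replace $6$ in Corollary~\ref{cor:equiv}.

\begin{thebibliography}{99}

\bibitem{ACKPZ26}
S.~Ahmadian, S.~Chawla, R.~Kumar, M.~Purohit, and S.~Zhang.
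Multi-level aggregation via dual fitting: An $O(D)$-competitive algorithm.
arXiv:2608.04258, 2026.

\bibitem{AGGP17}
Y.~Azar, A.~Ganesh, R.~Ge, and D.~Panigrahi.
Online service with delay.
In \emph{STOC}, 2017.

\bibitem{AI26}
Y.~Azar and L.~Iluz.
Beyond monotone delays for multi-level aggregation.
In \emph{ESA}, 2026. arXiv:2607.04317.

\bibitem{AL25}
Y.~Azar and S.~Lewkowicz.
Online joint replenishment problem with arbitrary holding and backlog costs.
arXiv:2507.16096, 2025.

\bibitem{AT19}
Y.~Azar and N.~Touitou.
General framework for metric optimization problems with delay or with deadlines.
In \emph{FOCS}, 2019.

\bibitem{AT20}
Y.~Azar and N.~Touitou.
Beyond tree embeddings -- a deterministic framework for network design with deadlines or delay.
In \emph{FOCS}, 2020.

\bibitem{BMV09}
L.~Becchetti, A.~Marchetti-Spaccamela, A.~Vitaletti, P.~Korteweg, M.~Skutella, and L.~Stougie.
Latency-constrained aggregation in sensor networks.
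\emph{ACM Transactions on Algorithms}, 6(1), 2009.

\bibitem{BBB20}
M.~Bienkowski, M.~B\"ohm, J.~Byrka, M.~Chrobak, C.~D\"urr, L.~Folwarczn\'y, \L.~Je\.z, J.~Sgall, N.~K. Thang, and P.~Vesel\'y.
Online algorithms for multilevel aggregation.
\emph{Operations Research}, 68(1), 2020.

\bibitem{BBB21}
M.~Bienkowski, M.~B\"ohm, J.~Byrka, M.~Chrobak, C.~D\"urr, L.~Folwarczn\'y, \L.~Je\.z, J.~Sgall, N.~K. Thang, and P.~Vesel\'y.
New results on multi-level aggregation.
\emph{Theoretical Computer Science}, 861, 2021.

\bibitem{BBC14}
M.~Bienkowski, J.~Byrka, M.~Chrobak, \L.~Je\.z, D.~Nogneng, and J.~Sgall.
Better approximation bounds for the joint replenishment problem.
In \emph{SODA}, 2014.

\bibitem{BFNT17}
N.~Buchbinder, M.~Feldman, J.~Naor, and O.~Talmon.
$O(\mathrm{depth})$-competitive algorithm for online multi-level aggregation.
In \emph{SODA}, 2017.

\bibitem{BKLMS13}
N.~Buchbinder, T.~Kimbrel, R.~Levi, K.~Makarychev, and M.~Sviridenko.
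Online make-to-order joint replenishment model: Primal-dual competitive algorithms.
\emph{Operations Research}, 61(4), 2013.

\bibitem{DGS01}
D.~R. Dooly, S.~A. Goldman, and S.~D. Scott.
On-line analysis of the TCP acknowledgment delay problem.
\emph{Journal of the ACM}, 48(2), 2001.

\bibitem{GKP22}
A.~Gupta, A.~Kumar, and D.~Panigrahi.
Caching with time windows and delays.
\emph{SIAM Journal on Computing}, 51(4), 2022.

\bibitem{LRS06}
R.~Levi, R.~O. Roundy, and D.~B. Shmoys.
Primal-dual algorithms for deterministic inventory problems.
\emph{Mathematics of Operations Research}, 31(2), 2006.

\bibitem{McM21}
J.~McMahan.
A $D$-competitive algorithm for the multilevel aggregation problem with deadlines.
arXiv:2108.04422, 2021.

\bibitem{MNR25}
B.~Moseley, A.~Niaparast, and R.~Ravi.
Putting off the catching up: Online joint replenishment problem with holding and backlog costs.
In \emph{SODA}, 2025.

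\bibitem{SSU26}
D.~Shmoys, V.~Suriyanarayana, and S.~W. Umboh.
Improved online algorithms for inventory management problems with holding and delay costs: Riding the wave makes things simpler, stronger, \& more general.
In \emph{SODA}, 2026.

\bibitem{Tou23}
N.~Touitou.
Improved and deterministic online service with deadlines or delay.
In \emph{STOC}, 2023.

\bibitem{TL26}
A.~Turoczy and Y.-S. Lin.
Improved and parameterized algorithms for online multi-level aggregation: A memory-based approach.
arXiv:2511.23211. Conference version in \emph{SWAT}, 2026.

\end{thebibliography}

\end{document}
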